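\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cc}{\mathrm{cc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ST}{{\sc Steiner Tree}}
\newcommand{\CDS}{{\sc Connected Dominating Set}}
\newcommand{\SCD}{{\sc Steiner Connected Domination}}

\begin{document}
\title{Steiner Trees and Connected Domination in Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fomin, Lokshtanov and Saurabh [{\em SODA 2012}\,] obtained approximation schemes on unit disk graphs and map graphs by paying to remove the dense spots of the input and then decomposing what is left along small separators. We carry this idea over to connectivity problems, where the dense spots lie in the way two solutions cross each other. We give polynomial time approximation schemes (PTASs) for unweighted \ST{} and \CDS{} on disk graphs with arbitrary radii, and more generally on pseudo-disk graphs. The scheme for \ST{} works even when only the non-terminal vertices are counted. Schemes for these problems were known on two subclasses of disk graphs: planar graphs, by Borradaile et al.\ [{\em TALG 2009}\,] and Demaine and Hajiaghayi [{\em SODA 2005}\,], and unit disk graphs, by Kisfaludi-Bak and Marx [{\em arXiv 2026}\,] and Cheng et al.\ [{\em Networks 2003}\,]. As far as we know, the case of arbitrary radii was open for both problems.

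The main tool is a decomposition theorem for systems of paths, valid in every string graph. It yields a polynomial time algorithm that connects $k$ terminals in a string graph using $(1+\eps)\opt+O_\eps(k)$ further vertices. All our algorithms are deterministic and receive only the graph, with no drawing. We also observe that the additive term cannot be dropped on string graphs, and that the PTAS does not extend to unit balls in $\mathbb{R}^3$, unless P${}={}$NP.
\end{abstract}

\section{Introduction}\label{sec:intro}

Disk graphs are a standard model of wireless networks whose stations have different ranges, and two of the basic design questions for such networks concern connectivity. In \ST{} one has to join a given set of terminals using few other vertices. In \CDS{} one looks for a small connected backbone that every vertex belongs to or is adjacent to. Both problems have polynomial time approximation schemes (PTASs) on planar graphs~\cite{BKM09,DH05}. On unit disk graphs, Cheng et al.~\cite{Cheng03} gave a PTAS for \CDS{} in 2003. For \ST{}, Byrka et al.~\cite{BLMSU20} treated map graphs, and Kisfaludi-Bak and Marx~\cite{KM26} recently obtained schemes on unit disk graphs and on intersection graphs of similarly sized fat objects. The class of disk graphs contains both the planar graphs and the unit disk graphs, and on this class the known guarantees are much weaker. For \ST{} we know of nothing beyond the bounds for general graphs, such as $\ln 4+\eps$ when edges are counted~\cite{BGRS13} and a logarithmic ratio when non-terminals are counted~\cite{KR95}. For \CDS{}, the best ratio we know of is $3+\eps$, obtained by connecting up a near-optimal dominating set~\cite{GP10}. The purpose of this article is to close this gap.

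Two techniques come close. The first is the spanner method behind the planar scheme for \ST{}~\cite{BKM09}. It handles long connections, but it uses the fact that two crossing paths can be spliced at no cost, which fails in intersection graphs. The second is local search, analyzed through separators by Mustafa and Ray~\cite{MR10} and by Chan and Har-Peled~\cite{CH12}. It is indifferent to the radii, and it gives PTASs for {\sc Dominating Set} on disk graphs~\cite{GP10} and pseudo-disk graphs~\cite{BGRR18}. Har-Peled and Quanrud~\cite{HQ17} applied it to \CDS{} on classes of polynomial expansion, which exclude large cliques. However, a step that exchanges a constant number of vertices cannot reroute a long path. A Steiner tree in a disk graph shows both kinds of behavior. Near the terminals it solves a geometric covering problem, and far from them it consists of long paths.

In this article we give a PTAS on pseudo-disk graphs for a common generalization of the two problems, which we call \SCD{} (Theorem~\ref{thm:main}). The input specifies terminals, which must be included and cost nothing, and clients, which must be dominated. The long connections are found by an algorithm that works on all string graphs, that is, on intersection graphs of arbitrary curves in the plane. Given $k$ terminals, it returns a solution of size at most $(1+\eps)\opt+\beta k$, where $\beta$ depends only on $\eps$ (Theorem~\ref{thm:string}).

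Our starting point is the approach of Fomin, Lokshtanov and Saurabh~\cite{FLS12}. They showed that large cliques are all that prevents unit disk graphs and map graphs from decomposing like planar graphs. For deletion problems a large clique can be removed at a small relative loss, and then separators take over. This cannot be applied to our input graph, since a Steiner tree may use very few vertices of a clique and so there is nothing to charge the removal to. We apply it instead to the intersection graph of the \emph{paths} of two solutions, a locally optimal one and an optimal one. Where many paths meet, we buy a short piece of one of them as a \emph{hub}, and we stop every path at the first hub it reaches. A potential argument shows that a small number of hubs leaves an intersection graph of bounded average degree. That graph breaks into pieces of constant size, and the pieces are attached to the hubs in a planar fashion (Theorem~\ref{thm:paths}). It follows that a local search which exchanges \emph{branch points}, rather than vertices, is nearly optimal on any single distance scale.

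Several other ingredients are borrowed. The choice of hubs is a greedy form of random sampling in the spirit of Clarkson and Shor~\cite{CS89}. Local search in planar metrics was analyzed through divisions by Cohen-Addad, Klein and Mathieu~\cite{CKM19}, for clustering problems. We separate the distance scales by the shifting argument of Hochbaum and Maass~\cite{HM85}, applied to the logarithm of the distance from the terminals. On the smallest scale we follow~\cite{MR10,CH12,HQ17} and use the planar supports of Raman and Ray~\cite{RR20}. This is the only place where the objects have to be pseudo-disks.

Geometry enters only in the analysis, so the algorithms need no representation of the input. This distinguishes Theorem~\ref{thm:string} from the closest related results on string graphs. Davies~\cite{Davies25} and Chang et al.~\cite{CCTZ25} approximate the metric of a represented string graph by a planar metric within a constant factor, and the latter authors also achieve the factor $1+\eps$ with an additive error polylogarithmic in the number of vertices. Going through such a planar metric would incur a polylogarithmic error per terminal. We need a constant, because the exponent in the running time of the smallest scale depends on it.

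We close with some limits of the results (Theorem~\ref{thm:hard}). Under standard assumptions, the number of non-terminals in a Steiner tree admits no PTAS on string graphs or on unit ball graphs in $\mathbb{R}^3$, and no efficient PTAS on disk graphs. We do not treat vertex weights, and we make no attempt to optimize the dependence of the running time on $\eps$.

\section{Definitions and Notations}\label{sec:defs}

All graphs are finite. For a graph $G$ we write $\dist(u,v)$ for the number of edges on a shortest $u$--$v$ path, and the distance between vertex sets is the minimum distance between their members. For $U\subseteq V(G)$, the set $N[U]$ consists of the vertices at distance at most $1$ from $U$, and $N(U)=N[U]\setminus U$. The \emph{components} of $U$ are the vertex sets of the components of $G[U]$, and $\cc(U)$ is their number. We call $U$ \emph{connected} if $\cc(U)=1$. A PTAS returns a $(1+\eps)$-approximate solution in polynomial time for each fixed $\eps>0$. It is an \emph{efficient} PTAS (EPTAS) if the degree of the polynomial does not depend on $\eps$.

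\medskip
\noindent\textbf{String graphs and pseudo-disk graphs.}
A graph $G$ is a \emph{string graph} if there are a planar graph $P$, called the \emph{host}, and connected sets $R_v\subseteq V(P)$ for $v\in V(G)$, such that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\neq\emptyset$. This is equivalent to the definition by curves; see~\cite{DRSW26}. String graphs are closed under deleting vertices. They are also closed under contracting an edge $uv$, as the new vertex can be given the set $R_u\cup R_v$.

A family of \emph{pseudo-disks} is a finite family of closed Jordan regions in the plane, any two of whose boundaries are disjoint or meet in exactly two points, where they cross. Note that two intersecting pseudo-disks have a common interior point. A \emph{pseudo-disk graph} is the intersection graph of such a family. Every disk graph is a pseudo-disk graph, since the radii can be increased slightly to avoid tangencies and coincidences. Every pseudo-disk graph is a string graph, with the dual of the arrangement of boundaries as its host.

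\medskip
\noindent\textbf{The problems.}
An instance of \SCD{} consists of a connected graph $G$, a set $T\subseteq V(G)$ of \emph{terminals} and a set $D\subseteq V(G)$ of \emph{clients}, with $T\cup D\neq\emptyset$. A set $S\subseteq V(G)\setminus T$ is \emph{covering} if $D\subseteq N[S\cup T]$. It is a \emph{solution} if, in addition, $S\cup T$ is connected. The goal is to minimize $|S|$. The case $T=\emptyset$ was studied by Guha and Khuller~\cite{GK98}, and for $T=\emptyset$ and $D=V(G)$ we get \CDS{}.

For $D=\emptyset$ we get \ST{}, whose optimum we denote by $\opt(G,T)$. A tree spanning $S\cup T$ has $|S|+|T|-1$ edges. Hence a $(1+\eps)$-approximation for $|S|$ is also one for the number of edges.

\medskip
\noindent\textbf{Separators and divisions.}
A \emph{separator} of an $n$-vertex graph is a set $C$ such that the other vertices can be partitioned into sets $A$ and $B$, each of size at most $2n/3$, with no edge between $A$ and $B$.

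\begin{proposition}[\cite{LT79,Mat14}]\label{prop:sep}
A planar graph with $n$ vertices has a separator of size $O(\sqrt n)$. A string graph with $m\geq 2$ edges has a separator of size $O(\sqrt m\log m)$.
\end{proposition}

The logarithm can be removed~\cite{DRSW26}, but we do not need this. An \emph{$r$-division} of a graph is a list $V_1,\dots,V_s$ of vertex sets of size at most $r$ such that every vertex, and both ends of every edge, lie in some $V_i$. The \emph{boundary} $Z_i$ consists of the vertices of $V_i$ that also lie in some $V_j$ with $j\neq i$. The \emph{interior} is $I_i=V_i\setminus Z_i$. All neighbors of $I_i$ lie in $V_i$, which gives the following.

\begin{observation}\label{obs:boundary}
A connected set that meets $I_i$ and is not contained in $I_i$ meets $Z_i$. In particular, deleting all boundaries leaves components of size at most $r$.
\end{observation}

The next lemma goes back to Frederickson~\cite{Fre87}, and it plays the role of the decomposition lemma of~\cite{FLS12}. We include the short proof.

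\begin{lemma}\label{lem:division}
Let $\mathcal G$ be the class of planar graphs, or the class of string graphs of maximum degree at most $\Delta$. For every $\delta>0$ there is an integer $r$ such that each $n$-vertex graph in $\mathcal G$ has an $r$-division with $\sum_i|Z_i|\leq\delta n$.
\end{lemma}

\begin{proof}
The class is closed under induced subgraphs, and by Proposition~\ref{prop:sep} there is $\alpha$ such that its $x$-vertex members have separators of size at most $\alpha x^{2/3}$. Start with the whole vertex set. While some set in the list has size $x>r$, take a separator $C$ of the graph it induces, with sides $A$ and $B$, and replace the set by $A\cup C$ and $B\cup C$. For large $r$, each new set has size at most $3x/4$. Their sizes add up to at most $x(1+\alpha x^{-1/3})$.

Along any branch of the recursion, the values $x^{-1/3}$ of the sets that are split add up to at most $r^{-1/3}/(1-(3/4)^{1/3})\leq 11r^{-1/3}$. So for large $r$ we have $\sum_i|V_i|\leq n\exp(11\alpha r^{-1/3})\leq(1+\delta/2)n$. A vertex lying in $\mu\geq2$ sets contributes $\mu\leq 2(\mu-1)$ to $\sum_i|Z_i|$. Hence $\sum_i|Z_i|\leq 2(\sum_i|V_i|-n)\leq\delta n$.
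\end{proof}

\section{Structure of Paths and Neighborhoods in Geometric Graphs}\label{sec:structure}

This section contains the two structural facts behind our algorithms. Both are existence statements, and the objects they provide are never computed.

\subsection{Structure of Path Systems in String Graphs.}\label{sec:paths}

Fix a string graph $G$ with host $P$ and sets $R_v$. Fix also numbers $0<\delta\leq1$ and $L\geq 2/\delta$, and a list of $m$ paths in $G$, each with at least one and at most $L$ edges. The paths may overlap or coincide. Put $\kappa=\lfloor 2/\delta\rfloor+1$.

We first draw the paths in the host. Choose a vertex $p_v\in R_v$ for each $v\in V(G)$. The \emph{trace} of a path $v_0v_1\dots v_\ell$ is a walk in $P$ from $p_{v_0}$ to $p_{v_\ell}$ that runs first inside $R_{v_0}$, then inside $R_{v_1}$, and so on. Consecutive entries of the walk are equal or adjacent. Thus each position of the trace has an \emph{owner} $v_a$, the entry at that position lies in $R_{v_a}$, and the owners appear in the order of the path. The positions whose owners $v_a$ have the same value of $\lfloor 2a/(\delta L)\rfloor$ form a \emph{block}. A trace has at most $\kappa$ blocks, and each is an interval of positions.

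A \emph{hub} is a connected set $H\subseteq V(P)$ together with a \emph{center} $x_H\in V(G)$ such that
\begin{equation}\label{eq:hub}
\dist(v,x_H)\leq\delta L\qquad\text{whenever } R_v\cap H\neq\emptyset .
\end{equation}
The entries of any nonempty interval of a block form a hub, with any owner in the interval as its center. Indeed, if $R_v$ contains one of these entries, then $v$ is equal or adjacent to its owner, so $v$ is at distance at most $1+\delta L/2\leq\delta L$ from the center.

Reading each trace in both directions gives $2m$ \emph{directed traces}. Let $\mathcal H$ be a family of pairwise disjoint hubs. The \emph{stub} of a directed trace is its longest initial segment that visits no hub of $\mathcal H$. It may be empty, and it may be the whole trace. The \emph{stub graph} has one vertex for each directed trace with a nonempty stub, and two are adjacent if the stubs visit a common vertex of $P$. The stub graph is a string graph with host $P$. Without hubs it can be a clique. Our cleaning lemma says that few hubs make it sparse.

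\begin{lemma}\label{lem:clean}
For every $t>0$ there is a family of at most $8\kappa m/t+1$ pairwise disjoint hubs whose stub graph has at most $tm$ edges.
\end{lemma}

\begin{proof}
We start with $\mathcal H=\emptyset$ and add hubs one at a time. A \emph{fragment} is a nonempty intersection of a stub with a block of its own trace. There are at most $2\kappa m$ fragments. The entries of a fragment form a hub disjoint from all current hubs, so any fragment may be added to $\mathcal H$. For a stub $\sigma$, let $n_\sigma$ be the number of fragments that share a vertex of $P$ with $\sigma$, and let $\Psi=\sum_\sigma n_\sigma$. The stub graph has at most $\Psi$ edges. When a hub is added, stubs and fragments can only shrink or vanish, so no $n_\sigma$ increases.

Consider a stub $\sigma$, and sort the $n_\sigma$ fragments that it meets by the first position at which it meets them. If the $i$th of them becomes a hub, then $\sigma$ is cut off before that position. It then no longer meets the $i$th fragment or any later one, so $n_\sigma$ drops by at least $n_\sigma-i+1$. Summed over all possible choices of the new hub, the drop in $n_\sigma$ is at least $n_\sigma^2/2$. By averaging and the Cauchy--Schwarz inequality, some fragment decreases $\Psi$ by at least
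\[
\frac1{2\kappa m}\sum_\sigma\frac{n_\sigma^2}{2}\;\geq\;\frac{\Psi^2}{8\kappa m^2}.
\]
We add such a fragment as long as $\Psi>tm$. If a step changes $\Psi$ to $\Psi'>0$, then
\[
\frac1{\Psi'}-\frac1\Psi\;\geq\;\frac{\Psi-\Psi'}{\Psi^2}\;\geq\;\frac1{8\kappa m^2}.
\]
Suppose that $h\geq1$ steps are made. Before the last one we have $1/\Psi<1/(tm)$. Therefore $(h-1)/(8\kappa m^2)<1/(tm)$, which gives the bound on $h$.
\end{proof}

After cleaning, separators become useful. The following theorem splits the ends of the paths into groups of constant size, in such a way that a path can leave its group only by passing close to one of a few special vertices.

\begin{theorem}\label{thm:paths}
For every $0<\delta\leq1$ there is an integer $\gamma$ with the following property. Let $G$ be a string graph and let $L\geq2/\delta$. Consider $m$ paths in $G$, each with at least one and at most $L$ edges, and a set $W\subseteq V(G)$ containing all their ends. Then there are a partition $W_1,\dots,W_s$ of $W$ and sets $X_1,\dots,X_s\subseteq V(G)$ such that
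\begin{enumerate}\setlength\itemsep{-.5mm}
\item[(a)] $|W_j|+|X_j|\leq\gamma$ for every $j$, and $\sum_j|X_j|\leq\delta m$;
\item[(b)] if one of the paths has ends $u\in W_i$ and $v\in W_j$ with $i\neq j$, then it contains vertices $u'$ and $v'$ with $\dist(u',X_i)\leq\delta L$ and $\dist(v',X_j)\leq\delta L$, such that $u,u',v',v$ appear on it in this order, coincidences allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m<100/\delta$, put all ends of the paths into one part, make every other vertex of $W$ a part of its own, and let all $X_j$ be empty. This works provided $\gamma\geq200/\delta$. So assume $m\geq100/\delta$. Apply Lemma~\ref{lem:clean} with $t=700\kappa/\delta$. The number $h$ of hubs satisfies
\[
14h\leq 0.16\,\delta m+14\leq\delta m/3 .
\]

The stub graph has at most $2m$ vertices and at most $tm$ edges. Delete its vertices of degree greater than $\Delta=24t/\delta$; there are at most $\delta m/12$ of them. Apply Lemma~\ref{lem:division}, with parameter $\delta/24$, to the remaining graph and delete all boundary vertices; again there are at most $\delta m/12$. By Observation~\ref{obs:boundary}, the components that remain have at most $r$ vertices, where $r$ depends only on $\delta$. Call a path \emph{bad} if one of its two stubs was deleted, and \emph{good} otherwise. At most $\delta m/6$ paths are bad.

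Consider the subgraph of the stub graph induced by the nonempty stubs of good paths. For each of its components, the vertices of $P$ visited by its stubs form an \emph{island}. The islands and the hubs are pairwise disjoint connected subsets of $V(P)$.

We next partition $W$ into \emph{classes}. Suppose that some good path with end $u$ has a nonempty stub when read from $u$. All such stubs contain $p_u$, so they lie in one island, and we put $u$ into the class of that island. Such a class has at most $r$ members. Every other vertex of $W$ forms a class by itself.

Let $F$ be the bipartite graph on classes and hubs in which a class is adjacent to $H$ if, for some good path with an end $u$ in the class, $H$ is the first hub on its trace read from $u$. If the class of an island is adjacent to $H$, then an edge of $P$ joins the island to $H$. Hence the subgraph of $F$ on these classes and the hubs is a minor of $P$. Any other class $\{u\}$ has degree at most one, since its only possible neighbor is the hub containing $p_u$. Thus $F$ is planar, and every class has degree at most $r$.

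Now we form the parts. Each class of degree $0$, and each class of degree at least $3$, is a part of its own. Suppose that there are $c$ classes of the latter kind, with $e$ incident edges in total. Planarity and bipartiteness give $3c\leq e\leq2(c+h)$, so $c\leq2h$ and $e\leq6h$. The classes of degree $1$ have at most $h$ distinct neighborhoods. Those of degree $2$ have at most $3h$, because these neighborhoods are the edges of a simple planar graph on the hubs. Let $b=\lceil12/\delta\rceil$. For each of these at most $4h$ neighborhoods, merge the classes having that neighborhood into parts of $b$ classes each, with at most one smaller part. At most $2m$ classes have positive degree, so this creates at most $2m/b+4h$ parts.

For each part $W_j$, let $X_j$ consist of the centers of the hubs adjacent to its classes, together with those vertices of $W_j$ that are ends of bad paths. Then $|W_j|\leq br$ and $|X_j|\leq br+r+2$, which determines $\gamma$. Moreover,
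\[
\sum_j|X_j|\;\leq\;6h+2\Big(\frac{2m}b+4h\Big)+\frac{\delta m}3\;=\;14h+\frac{4m}b+\frac{\delta m}3\;\leq\;\delta m .
\]
This proves (a).

For (b), consider a path with ends $u\in W_i$ and $v\in W_j$, where $i\neq j$. If it is bad, take $u'=u$ and $v'=v$. Suppose it is good. Its trace visits a hub, since otherwise both of its stubs would be the whole trace and $u,v$ would share a class. Read the trace from $u$, and let $u'$ and $v'$ be the owners of the first and the last position whose entry lies in a hub. They appear in the required order. The centers of these two hubs belong to $X_i$ and $X_j$ respectively, so~\eqref{eq:hub} gives the distance bounds.
\end{proof}

\subsection{Structure of Neighborhoods in Pseudo-Disk Graphs.}\label{sec:support}

Theorem~\ref{thm:paths} says nothing when $L$ is small, because then the one step needed to pass between two touching paths is no longer negligible. For this range we use the following theorem of Raman and Ray. They prove it for non-piercing regions, of which pseudo-disks are a special case.

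\begin{proposition}[\cite{RR20}]\label{prop:support}
Let $\mathcal B$ and $\mathcal R$ each be a family of pseudo-disks, with all boundaries in general position. The boundary of a member of $\mathcal B$ may cross that of a member of $\mathcal R$ any finite number of times. Then there is a planar graph with vertex set $\mathcal B$ in which, for each member of $\mathcal R$, the set of members of $\mathcal B$ intersecting it is connected or empty.
\end{proposition}

The terminals may far outnumber the vertices that we pay for, so we need a planar graph that does not have them as vertices.

\begin{lemma}\label{lem:support}
Let $G$ be a pseudo-disk graph, and let $T$ and $Y$ be disjoint vertex sets. There is a planar graph $\Gamma$ with vertex set $Y$ such that
\begin{enumerate}\setlength\itemsep{-.5mm}
\item[(a)] for every component $K$ of $T$, the set $N_G(K)\cap Y$ is connected in $\Gamma$ or empty;
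\item[(b)] for every vertex $c\notin N_G[T]$, the set $N_G[c]\cap Y$ is connected in $\Gamma$ or empty;
\item[(c)] every edge of $G[Y]$ lies in a clique of $G[Y]$ that is connected in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a representation of $G$. After a homeomorphism of the plane and a small perturbation, we may assume that the pseudo-disks are polygons in general position. Let $\mathcal B$ consist of the pseudo-disks of $Y$. We build $\mathcal R$ in three steps, keeping general position throughout.

First, let $K$ be a component of $T$ with a neighbor in $Y$. The union $O_K$ of the interiors of its pseudo-disks is open and connected, and it meets the interior of the pseudo-disk of each vertex in $N_G(K)\cap Y$. Draw a polygonal tree in $O_K$ that enters all these pseudo-disks, thicken it to a Jordan region inside $O_K$, and add this region to $\mathcal R$. The sets $O_K$ are pairwise disjoint, and hence so are these regions.

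Second, add the pseudo-disks of all vertices outside $N_G[T]$, translated by one common generic vector. If the vector is short enough, the copy for $c$ intersects exactly the members of $\mathcal B$ given by $N_G[c]\cap Y$, and it is disjoint from all regions of the first step.

Third, for each edge of $G[Y]$, add a small disk that lies inside the pseudo-disks of both its ends and avoids all boundaries drawn so far. Every member of $\mathcal B$ that intersects this disk contains it, so these members form a clique.

Boundaries of members of $\mathcal R$ meet only if both come from the second step. Thus $\mathcal R$ is a family of pseudo-disks, and Proposition~\ref{prop:support} provides $\Gamma$.
\end{proof}

\section{Applications}\label{sec:apps}

Our algorithms build a solution one distance scale at a time. A partial solution may be disconnected, and on scale $L$ it pays $L$ for each component beyond the first. For a positive integer $L$ and a nonempty set $U\subseteq V(G)$, we accordingly define
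\[
c_L(U)=|U|+L\,(\cc(U)-1).
\]

\paragraph{Separating the Scales.}
The two lemmas of this part hold in every connected graph $G$. Fix a nonempty set $M\subseteq V(G)$; later it will consist of the terminals and the clients. The \emph{depth} of a vertex is its distance from $M$. For $B\subseteq V(G)$, let $B(x,y)$ denote the number of vertices of $B$ whose depth is greater than $x$ and at most $y$. A set $U$ is \emph{$L$-tidy} if $M\subseteq N[U]$, every component of $U$ meets $N[M]$, and distinct components of $U$ are at distance greater than $L$.

\begin{observation}\label{obs:tidy}
Given $U$ with $M\subseteq N[U]$, one can find in polynomial time an $L$-tidy set $U'\supseteq U\cap N[M]$ with $c_L(U')\leq c_L(U)$.
\end{observation}

Indeed, first discard the components that miss $N[M]$. Then, while two components are at distance at most $L$, add a shortest path between them. Each such step adds fewer than $L$ vertices and decreases the number of components. We refer to this as \emph{tidying} $U$.

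The first lemma shows that the shallow part of a connected set has few components, provided we cut it at a sparsely populated range of depths.

\begin{lemma}\label{lem:truncate}
Let $B$ be a connected set with $M\subseteq N[B]$, and let $\rho\geq1$ be an integer. There is a set $B'$ with $B\cap N[M]\subseteq B'\subseteq B$ such that all vertices of $B'$ have depth at most $2\rho$ and $\cc(B')\leq 1+B(\rho,2\rho)/\rho$.
\end{lemma}

\begin{proof}
Take the vertices of $B$ of depth at most $2\rho$, and let $B'$ be the union of those components of this set that meet $N[M]$. Suppose that $\cc(B')\geq2$. As $B$ is connected, each component of $B'$ has a neighbor in $B$ of depth greater than $2\rho$, so it contains a vertex of depth $2\rho$. It also contains a vertex of depth at most $1$. Depth changes by at most one along an edge, so the component has vertices of all the depths $\rho+1,\dots,2\rho$. Hence $\rho\cdot\cc(B')\leq B(\rho,2\rho)$.
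\end{proof}

The second lemma shows that any tidy set can stand in for the shallow part of any other solution.

\begin{lemma}\label{lem:reroute}
Let $\rho\geq1$ be an integer, let $U$ be $L$-tidy for some $L\geq2\rho+3$, and let $B$ be a set with $M\subseteq N[B]$. There is a set $U^*\supseteq U$ with $\cc(U^*)\leq\cc(B)$ and
\[
|U^*|\leq|U|+B(\rho,\infty)+4\rho\,(\cc(U)-1).
\]
\end{lemma}

\begin{proof}
Call a vertex of $B$ \emph{shallow} if its depth is at most $\rho$. Call the components of the set of all other vertices of $B$ \emph{deep components}. Each shallow vertex $v$ is within distance $\rho+1$ of a component $\varphi(v)$ of $U$. Since $L\geq2\rho+3$, this component is unique, and adjacent shallow vertices have the same one. Every component $C$ of $U$ occurs in this way. Indeed, $C$ is within distance $1$ of a vertex of $M$, which in turn is within distance $1$ of some $v\in B$. This $v$ is shallow and $\dist(v,C)\leq2\leq\rho+1$.

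Form a bipartite graph $Q$ whose nodes are the components of $U$ and the deep components. Join a deep component to $\varphi(v)$ whenever it contains a neighbor of a shallow vertex $v$. Send each shallow vertex $v$ to $\varphi(v)$, and each other vertex of $B$ to its deep component. This maps $B$ onto $V(Q)$, and it maps adjacent vertices to equal or adjacent nodes. So $Q$ has at most $\cc(B)$ components.

Take a spanning tree of each component of $Q$, and discard the deep components of degree at most one in this forest. The number of trees does not increase. Let $k=\cc(U)$, and suppose that $g$ deep components and $e$ edges remain. Then $2g\leq e\leq k+g-1$, so $g\leq k-1$ and $e\leq2(k-1)$. Add the remaining deep components to $U$. For each remaining edge, add also a shallow vertex $v$ that witnesses it and a shortest path from $v$ to $\varphi(v)$. This costs at most $\rho+1\leq2\rho$ vertices per edge. Each tree of the forest becomes a connected set, and the union $U^*$ of these sets is as required.
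\end{proof}

\paragraph{{\sc Steiner Tree} on String Graphs.}
We now use Theorem~\ref{thm:paths} to handle one large scale.

\begin{lemma}\label{lem:onescale}
For every $0<\delta\leq1$ there are an integer $\lambda\geq 1$ and a polynomial time algorithm with the following guarantee. Given a connected string graph $G$, a nonempty set $U\subseteq V(G)$ and an integer $L\geq\lambda$, it returns $U'\supseteq U$ such that
\[
c_L(U')\leq c_L(U^*)+\delta L\cdot\cc(U)\qquad\text{for every }U^*\supseteq U .
\]
\end{lemma}

\begin{proof}
Put $\eta=\delta/21$ and $\lambda=\lceil2/\eta\rceil$. Let $\gamma$ be given by Theorem~\ref{thm:paths} for the parameter $\eta$, and let $q=\max\{\gamma,4\}$. Contract each component of $U$ to one vertex. The graph remains a string graph, and $c_L$ changes by the same amount on all supersets of $U$. So we may assume that $|U|=\cc(U)=k$.

For $U\subseteq Y\subseteq V(G)$, consider the complete graph on $Y$ and one extra node $o$. An \emph{ordinary} edge $uv$, with $u,v\in Y$, has length $\dist(u,v)$. Each edge at $o$ has length $L$. Let $\tau(Y)$ be the length of a minimum spanning tree of this graph. Such a tree has no edge longer than $L$, since that edge could be exchanged for an edge at $o$. If a vertex of $Y\setminus U$ has degree at most $2$ in the tree, it can be deleted or bypassed without increasing the length. We \emph{reduce} $Y$ by removing such vertices one at a time, recomputing the tree after each removal. In the tree of a reduced set, all leaves lie in $U\cup\{o\}$. So at most $k-1$ nodes have degree at least $3$, we have $|Y|<2k$, and the tree has fewer than $2k$ edges.

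The algorithm starts with $Y=U$. While there is a set $Y'\supseteq U$ that differs from $Y$ in at most $q$ vertices and has $\tau(Y')<\tau(Y)$, it replaces $Y$ by $Y'$ and reduces it. With $n=|V(G)|$, the value $\tau(Y)-L$ is a non-negative integer that starts below $n^2$. So the running time is polynomial. The output $U'$ consists of the final set $Y$ and of one shortest path for each ordinary edge of its tree.

Let $A$ be the tree of the final set $Y$. Let $Y^*$ be a reduced set minimizing $\tau$, and let $B$ be its tree. We will show that
\begin{equation}\label{eq:tau}
\tau(Y)\leq\tau(Y^*)+20\eta Lk .
\end{equation}
This implies the lemma, as follows. If $A$ has $d$ edges at $o$, then $\cc(U')\leq d$ and $|U'|\leq|Y|+\tau(Y)-Ld$. Hence $c_L(U')\leq\tau(Y)-L+2k$. On the other hand, joining a spanning tree of each component of $U^*$ to $o$ shows that $\tau(Y^*)\leq\tau(U^*)\leq c_L(U^*)+L$. Since $2k\leq\eta Lk$, we get $c_L(U')\leq c_L(U^*)+21\eta Lk$.

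To prove~\eqref{eq:tau}, choose a shortest path in $G$ for every ordinary edge of $A$ and for every ordinary edge of $B$. Apply Theorem~\ref{thm:paths} to these at most $4k$ paths, with parameter $\eta$ and $W=Y\cup Y^*$. We obtain parts $W_j$ and sets $X_j$ with $\sum_j|X_j|\leq4\eta k$. Call an ordinary edge $uv$ \emph{crossing} if its ends lie in different parts. The vertices $u'$ and $v'$ from the theorem split its path into an \emph{end section} at $u$, a \emph{middle section}, and an end section at $v$. Their lengths $\dist(u,u')$, $\dist(u',v')$ and $\dist(v',v)$ add up to $\dist(u,v)$.

Let $A_j$ be the total length of the edges of $A$ with both ends in $W_j\cup\{o\}$ and of the end sections of $A$ at vertices of $W_j$. Define $B_j$ likewise. Let $\mu$ be the total length of the middle sections of $A$. Then
\begin{equation}\label{eq:split}
\tau(Y)=\mu+\sum_jA_j\qquad\text{and}\qquad\tau(Y^*)\geq\sum_jB_j .
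\end{equation}

We first bound $\mu$. Subdivide every crossing edge $uv$ of $A$ by two new nodes, placed at $u'$ and $v'$. Assign each new node to a vertex of $X=\bigcup_jX_j$ within distance $\eta L$ of it. Call a middle section \emph{long} if its length exceeds $2\eta L$. Suppose that two new nodes $a$ and $b$ are assigned to the same vertex, and that the tree path between them contains a long section $a'b'$. Subdivide $A$ only at $a,b,a',b'$, delete $a'b'$, and insert $ab$, whose length is at most $2\eta L$. The result is a shorter tree. So adding at most four vertices to $Y$ decreases $\tau$, which is impossible.

Now suppose that there are $\nu\geq1$ long sections. Deleting them leaves $\nu+1$ subtrees. Each contains a new node, and we have just seen that new nodes in different subtrees are assigned to different vertices of $X$. Thus $\nu\leq|X|\leq4\eta k$. Every section has length at most $L$, and so
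\begin{equation}\label{eq:middle}
\mu\leq 2k\cdot2\eta L+4\eta k\cdot L=8\eta Lk .
\end{equation}

Next we compare $A_j$ with $B_j$. Let
\[
Y_j=(Y\setminus W_j)\cup(Y^*\cap W_j)\cup X_j .
\]
This set contains $U$ and differs from $Y$ in at most $\gamma$ vertices, so $\tau(Y_j)\geq\tau(Y)$. Consider the following edges on $Y_j\cup\{o\}$, ignoring loops.
\begin{enumerate}\setlength\itemsep{-.5mm}
\item The edges of $A$ with no end in $W_j$.
\item For each crossing edge $uv$ of $A$ with $u\in W_j$, an edge from $v$ to the vertex of $X_j$ nearest to $u'$. Its length is at most $\dist(u,v)-\dist(u,u')+\eta L$.
\item The edges of $B$ with both ends in $W_j\cup\{o\}$.
\item For each crossing edge $uv$ of $B$ with $u\in W_j$, an edge from $u$ to the vertex of $X_j$ nearest to $u'$. Its length is at most $\dist(u,u')+\eta L$.
\item An edge from each vertex of $X_j$ to $o$.
\end{enumerate}
These edges connect every vertex of $Y_j$ to $o$. From a vertex of $Y\setminus W_j$, follow $A$ towards $o$. Either we reach $o$ along edges of type~1, or we are about to enter $W_j$, and then an edge of type~2 leads to $X_j$. From a vertex of $Y^*\cap W_j$, follow $B$ towards $o$. Either we reach $o$ along edges of type~3, or we are about to use a crossing edge, and then an edge of type~4 leads to $X_j$.

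Let $e_j$ be the number of crossing edges of $A$ and $B$ with an end in $W_j$. Adding up the lengths gives
\[
\tau(Y)\leq\tau(Y_j)\leq\tau(Y)-A_j+B_j+\eta Le_j+L|X_j| .
\]
Since $\sum_je_j\leq8k$, summing over $j$ yields $\sum_jA_j\leq\sum_jB_j+12\eta Lk$. Together with~\eqref{eq:split} and~\eqref{eq:middle}, this proves~\eqref{eq:tau}.
\end{proof}

We now chain the scales together. The penalty that one scale pays for its components covers both the rerouting and the error on the next.

\begin{theorem}\label{thm:string}
For every $\eps>0$ there are an integer $\beta\geq1$ and a polynomial time algorithm that, given a connected string graph $G$ and a nonempty set $T\subseteq V(G)$, returns a solution of \ST{} of size at most
\[
(1+\eps)\,\opt(G,T)+\beta\,(\cc(T)-1).
\]
\end{theorem}

\begin{proof}
Let $M=T$, $J=\lceil9/\eps\rceil$ and $\delta=2^{-J}/4$. Let $\lambda$ be given by Lemma~\ref{lem:onescale} for this $\delta$. The algorithm tries every offset $j\in\{0,\dots,J-1\}$ and keeps the best result. For a fixed offset and $i\geq0$, put
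\[
\rho_i=\lambda\,2^{\,j+iJ}\qquad\text{and}\qquad L_i=8\rho_i .
\]
Tidy $T$ to obtain an $L_0$-tidy set $U_0$. For $i=1,2,\dots$, as long as $U_{i-1}$ is disconnected, apply Lemma~\ref{lem:onescale} to $U_{i-1}$ and $L_i$, and tidy the result to obtain an $L_i$-tidy set $U_i$. Every $U_i$ contains $T$, and $U_i$ is connected at the latest when $L_i\geq|V(G)|$. If $U_z$ is the last set, output $U_z\setminus T$.

Write $\opt=\opt(G,T)$, and let $B$ be the union of $T$ with an optimal solution. The intervals $(\rho_i,2\rho_i]$, taken over all $i$ and all offsets, are pairwise disjoint. Also $B(0,\infty)=\opt$. So for some offset the numbers $a_i=B(\rho_i,2\rho_i)$ satisfy $\sum_ia_i\leq\opt/J$. Fix this offset.

Let $1\leq i\leq z$ and $k=\cc(U_{i-1})\geq2$. Lemma~\ref{lem:truncate}, applied with $\rho_i$, gives a set $B'\subseteq B$ with $M\subseteq N[B']$, with depths at most $2\rho_i$, and with $\cc(B')\leq1+a_i/\rho_i$. Lemma~\ref{lem:reroute}, applied with $\rho_{i-1}$ to $U_{i-1}$ and $B'$, gives a set $U^*\supseteq U_{i-1}$ with
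\[
c_{L_i}(U^*)\leq|U_{i-1}|+B(\rho_{i-1},2\rho_i)+\tfrac12L_{i-1}(k-1)+8a_i .
\]
The error in Lemma~\ref{lem:onescale} is $\delta L_ik=\frac14L_{i-1}k\leq\frac12L_{i-1}(k-1)$. Tidying does not increase $c_{L_i}$, and $B(\rho_{i-1},2\rho_i)=B(\rho_{i-1},\rho_i)+a_i$. Therefore
\[
c_{L_i}(U_i)\leq c_{L_{i-1}}(U_{i-1})+B(\rho_{i-1},\rho_i)+9a_i .
\]
Summing over $i$, and using $c_{L_0}(U_0)\leq c_{L_0}(T)$, we obtain
\[
|U_z|=c_{L_z}(U_z)\leq|T|+L_0(\cc(T)-1)+\opt+9\,\opt/J .
\]
The theorem follows with $\beta=8\lambda2^J$.
\end{proof}

\paragraph{PTAS on Pseudo-Disk Graphs.}
To remove the additive term we have to treat the scales below $\beta$. Since these are constant, ordinary local search suffices. For an instance $(G,T,D)$ and a covering set $S$, put
\[
f_L(S)=c_L(S\cup T)-|T|=|S|+L\,(\cc(S\cup T)-1).
\]

\begin{lemma}\label{lem:short}
For every integer $L\geq1$ and every $0<\delta\leq1$, there is a polynomial time algorithm that, given an instance $(G,T,D)$ in which $G$ is a pseudo-disk graph, returns a covering set $A$ with $f_L(A)\leq(1+\delta)f_L(B)$ for every covering set $B$.
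\end{lemma}

\begin{proof}
Let $\eta=\delta/(3(L+2))$, and let $r$ be given by Lemma~\ref{lem:division} for planar graphs and the parameter $\eta$. The algorithm starts with $A=V(G)\setminus T$. While some covering set differs from $A$ in at most $r$ vertices and has smaller $f_L$, it moves to that set. The value $f_L(A)$ is a non-negative integer that starts at $|V(G)\setminus T|$, so the running time is polynomial.

Let $A$ be the final set, let $B$ be any covering set, and put $Y=A\cup B$. Take the planar graph $\Gamma$ on $Y$ from Lemma~\ref{lem:support}. Take an $r$-division $V_1,\dots,V_s$ of $\Gamma$, with boundaries $Z_i$ and interiors $I_i$, such that $\sum_i|Z_i|\leq\eta|Y|$. Neighborhoods and components below refer to $G$. Define
\[
A_i=(A\setminus I_i)\cup(B\cap I_i)\cup Z_i .
\]
We claim that $A_i$ is covering. Let $c$ be a client outside $N[T]$. The set $N[c]\cap Y$ is connected in $\Gamma$, and it meets both $A$ and $B$. If it misses $I_i$, then it meets $A\setminus I_i$. If it lies inside $I_i$, then it meets $B\cap I_i$. Otherwise it meets $Z_i$, by Observation~\ref{obs:boundary}. This proves the claim. As $A_i$ and $A$ differ only inside $V_i$, we conclude that $f_L(A_i)\geq f_L(A)$.

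Next we count the components of $A_i\cup T$. Let $J_i$ be the union of $I_i$ and of all components $K$ of $T$ with $\emptyset\neq N(K)\cap Y\subseteq I_i$. The sets $J_i$ are pairwise disjoint. Let $C$ be a component of $A_i\cup T$ that avoids $Z_i$. Since $Z_i\subseteq A_i$, also $N[C]$ avoids $Z_i$.

We claim that no edge $xy$ of $G[Y\cup T]$ with $x\in C$ has exactly one end in $J_i$. Suppose that there is such an edge. Its ends are not both terminals, since $J_i$ contains each component of $T$ entirely or not at all. If both ends lie in $Y$, then the clique from Lemma~\ref{lem:support}(c) meets $Z_i$ by Observation~\ref{obs:boundary}. But this clique lies in $N[x]$, a contradiction. So one end lies in a component $K$ of $T$ and the other is a vertex $w\in Y$. In either order we have $K\subseteq C$. If $K\subseteq J_i$, then $w\in I_i$ and both ends lie in $J_i$. Hence $K$ is outside $J_i$ and $w\in I_i$. Then $N(K)\cap Y$ meets $I_i$ without being contained in it. By Lemma~\ref{lem:support}(a) and Observation~\ref{obs:boundary} it meets $Z_i$, again a contradiction.

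Thus $C$, together with all its neighbors in $Y\cup T$, lies either inside $J_i$ or outside $J_i$. Inside $J_i$ the sets $A_i\cup T$ and $B\cup T$ agree, so in the first case $C$ is a component of $B\cup T$ contained in $J_i$. Outside $J_i\cup Z_i$ the sets $A_i\cup T$ and $A\cup T$ agree, so in the second case $C$ is a component of $A\cup T$ disjoint from $N[V_i]$. Let $b_i$ be the number of components of $B\cup T$ contained in $J_i$, and let $a_i$ be the number of components of $A\cup T$ that meet $N[V_i]$. At most $|Z_i|$ components of $A_i\cup T$ meet $Z_i$, and therefore
\[
\cc(A_i\cup T)\leq|Z_i|+b_i+\cc(A\cup T)-a_i .
\]

Let $d$ be the number of components of $T$ with no neighbor in $Y$. They are components of both $A\cup T$ and $B\cup T$, and they avoid every $J_i$. Every other component of $A\cup T$ meets some $N[V_i]$. Hence
\[
\sum_ia_i\geq\cc(A\cup T)-d\qquad\text{and}\qquad\sum_ib_i\leq\cc(B\cup T)-d .
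\]
Moreover, $|A_i|-|A|\leq|B\cap I_i|-|A\cap I_i|+|Z_i|$ and $\sum_i|A\cap I_i|\geq|A|-\sum_i|Z_i|$. Combining these bounds, we get
\[
0\leq\sum_i\big(f_L(A_i)-f_L(A)\big)\leq f_L(B)-f_L(A)+(L+2)\sum_i|Z_i| .
\]
The last term is at most $\frac\delta3|Y|\leq\frac\delta3\big(f_L(A)+f_L(B)\big)$. It follows that
\[
f_L(A)\leq\frac{1+\delta/3}{1-\delta/3}\,f_L(B)\leq(1+\delta)f_L(B).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
\SCD{} admits a deterministic PTAS on pseudo-disk graphs. The algorithm does not need a representation of the input graph.
\end{theorem}

\begin{proof}
Assume $0<\eps\leq1$. Let $M=T\cup D$, $\delta=\eps/3$ and $J=\lceil30/\eps\rceil$. Let $\beta$ be given by Theorem~\ref{thm:string} for the accuracy $\delta$. For each $j\in\{0,\dots,J-1\}$, the algorithm sets $\rho=\beta2^j$ and $L=9\rho$, and performs three steps.
\begin{enumerate}\setlength\itemsep{-.5mm}
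\item It computes a covering set $A$ by Lemma~\ref{lem:short}.
\item It tidies $A\cup T$ to an $L$-tidy set $U$. Then $T\subseteq U$ and $D\subseteq N[U]$.
\item It applies Theorem~\ref{thm:string}, with $U$ as the set of terminals, to obtain $S$ such that $U\cup S$ is connected.
\end{enumerate}
Each set $(U\cup S)\setminus T$ is a solution, and the smallest is returned. Since $L$ is bounded by a function of $\eps$, the running time is polynomial.

Let $\opt$ be the optimum, and let $B$ be the union of $T$ with an optimal solution. Then $B$ is connected and $M\subseteq N[B]$. The $J$ intervals $(\rho,2\rho]$ are pairwise disjoint, so for some $j$ we have $a=B(\rho,2\rho)\leq\opt/J$. Fix this $j$, and write $b=B(\rho,\infty)$ and $k=\cc(U)$.

Let $B'$ be given by Lemma~\ref{lem:truncate}. It contains $B\cap N[M]$, so $T\subseteq B'$ and $B'\setminus T$ is covering. We have $|B'\setminus T|\leq\opt-b+a$ and $L(\cc(B')-1)\leq9a$. By Observation~\ref{obs:tidy} and Lemma~\ref{lem:short},
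\begin{equation}\label{eq:near}
|U\setminus T|+L(k-1)\leq f_L(A)\leq(1+\delta)(\opt-b+10a).
\end{equation}
Lemma~\ref{lem:reroute}, applied to $U$ and $B$, shows that $\opt(G,U)\leq b+4\rho(k-1)$. As $\delta\leq1$ and $\beta\leq\rho$, Theorem~\ref{thm:string} gives
\begin{equation}\label{eq:far}
|S|\leq(1+\delta)\big(b+4\rho(k-1)\big)+\beta(k-1)\leq(1+\delta)b+L(k-1).
\end{equation}
Adding~\eqref{eq:near} and~\eqref{eq:far}, we conclude that
\[
|U\setminus T|+|S|\leq(1+\delta)(\opt+10a)\leq(1+\eps/3)^2\,\opt\leq(1+\eps)\,\opt .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
\ST{} and \CDS{} admit PTASs on pseudo-disk graphs, and in particular on disk graphs with arbitrary radii. For \ST{} this holds whether one counts the non-terminal vertices or the edges of the tree.
\end{corollary}

\paragraph{Tractability Borders.}
Three natural strengthenings fail: dropping the additive term in Theorem~\ref{thm:string}, passing to three dimensions, and making the scheme efficient. This follows easily from known results. As before, the objective is the number of non-terminals.

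\begin{theorem}\label{thm:hard}
Unless {\rm P${}={}$NP}, \ST{} has no PTAS on string graphs and no PTAS on intersection graphs of unit balls in $\mathbb{R}^3$. Unless {\rm FPT${}={}$W[1]}, it has no EPTAS on disk graphs.
\end{theorem}

\begin{proof}
{\sc Vertex Cover} has no PTAS on cubic graphs unless P${}={}$NP~\cite{AK00}. Given a cubic graph $H$, create a non-terminal $s_v$ for each vertex $v$, and for each edge $e=uv$ a terminal $t_e$ adjacent to $s_u$ and $s_v$.

For string graphs, make the vertices $s_v$ pairwise adjacent. A host for this graph is a star with one leaf for each edge of $H$. The set of $t_e$ is the leaf of $e$, and the set of $s_v$ consists of the center and the leaves of the edges at $v$. The solutions of this instance are exactly the vertex covers of $H$.

For unit balls, add instead a path of new terminals $r_v$, one for each $v\in V(H)$, and join $r_v$ to $s_v$. The resulting graph has maximum degree $4$. Every graph of maximum degree at most $6$ has a subdivision that is a unit ball graph in $\mathbb{R}^3$, and one can be constructed in polynomial time~\cite{FLS12}. Take such a subdivision and declare all new vertices terminals. The terminals then have one component for the path and one for each edge of $H$. The vertex $s_v$ is adjacent to the component of the path and to those of the three edges at $v$. Again the solutions are exactly the vertex covers of $H$.

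Finally, deciding whether a disk graph has a Steiner tree with at most $k$ non-terminals is W[1]-hard with parameter $k$~\cite{BCKZ20}. An EPTAS, run with $\eps=1/(k+1)$, would be a fixed-parameter algorithm for this question.
\end{proof}

\end{document}
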